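# Loop size of multi-breather induced vortex filaments and its local characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the radius of curvature $r$ of a loop on a helical vortex of curvature $\kappa_0$ to the excess bending energy $\Delta K_{\rm loc}$ stored around the loop. For the excess $\Delta K$ of the whole filament, the law $\Delta K\cdot r=4$ is known as a large-amplitude limit of the Kuznetsov–Ma breather, and it fails for the Akhmediev, Peregrine and super-regular breathers. We show that $\Delta K_{\rm loc}\cdot r=4(1-\kappa_0r)$ holds exactly at the peaks of the Akhmediev, Peregrine and Kuznetsov–Ma breathers. For every nonlinear superposition of $N$ breathers, at every point and time, we prove $\Delta K_{\rm loc}\cdot r\ge4-4\kappa_0r\sqrt{4N+2}$. The leading constant and the order $\sqrt N$ are optimal. When many breathers with bounded spectral parameters focus at one point, $\Delta K_{\rm loc}\cdot r=4-6(\kappa_0r\ln4/\pi)^{2/3}+\cdots$, whatever their types. The lower bound survives an arbitrary smooth localized perturbation of the helix, with an additional error of order $\kappa_0r(1+t)^{1/3}$.

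## I. INTRODUCTION

In the local induction approximation, the Hasimoto transformation [1] turns the motion of a quantized vortex into the focusing nonlinear Schrödinger equation (NLSE). A helix becomes a plane wave, and a breather becomes a loop on the helix. Salman [2] found that such loops can lead to self-reconnection. It is therefore of interest to know what limits their size.

Li, Liu, Zhao, Yang and Yang [3] compared the minimum radius $r$ of a loop with the integral of the relative quadratic curvature,
$$\Delta K=\int_{-\infty}^\infty(\kappa^2-\kappa_0^2)\,ds .$$
They found that $\Delta K\cdot r\to4$ for a Kuznetsov–Ma breather whose amplitude tends to infinity. The product is zero, however, for the Akhmediev and Peregrine breathers. For the super-regular breather [4] it is proportional to a small parameter $\varepsilon$. Thus loops of nearly the same shape obey different laws, and general superpositions are not covered.

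Several related results are known for the NLSE. Peak heights add under the Darboux transformation [5,6]. Near their peaks, several families of high-order solutions converge to rogue waves of infinite order [7,8]. The fundamental limiting profile has height $4$ and squared $L^2$ norm $8$ [9], which corresponds again to the product $4$. Its tails, and the far field of fundamental rogue waves, have also been computed [7,10]. These works do not bound the energy around a peak of an arbitrary solution, and we know of no earlier bound of this kind with the sharp constant.

Two questions remain. Is there one law for the loops of all breathers and their superpositions? Does it persist when the helix carries other perturbations?

We answer both by keeping only the part of $\Delta K$ that belongs to the loop. Section III gives an exact law for single breathers. Section IV extends it, as an inequality, to all multi-breathers. Section V shows that the error terms have optimal order and finds the exact correction for focused breathers. Section VI treats arbitrary localized perturbations. All results concern the local induction approximation.

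## II. HASIMOTO TRANSFORMATION AND BREATHER FILAMENTS

Let the filament move with velocity $\beta\kappa\mathbf b$, and let the background helix have curvature $\kappa_0$ and torsion $\tau_0$. Write the Hasimoto function as
$$\kappa e^{i\int\tau ds}=\kappa_0e^{i\tau_0s+i\beta(\kappa_0^2/2-\tau_0^2)t}\,q,\qquad x=\tfrac12\kappa_0(s-2\beta\tau_0t).$$
From now on time is measured in units of $4/(\beta\kappa_0^2)$. Then
$$iq_t+q_{xx}+2(|q|^2-1)q=0,\qquad \kappa=\kappa_0|q|. \tag{1}$$
The Lax pair [11] is $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
$$U=-i\lambda\sigma_3+Q,\qquad V=2\lambda U+i\sigma_3(Q_x+|q|^2-1),\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.$$
At a fixed time, let $T(x,\lambda)$ solve $T_x=UT$ with $T(0,\lambda)=I$. It is entire in $\lambda$, unitary for real $\lambda$, and satisfies $\|T^{\pm1}\|\le e^{|x\,{\rm Im}\lambda|}$. Matrix norms are operator norms. For $q=1$ we write $U_0$ and $T_0=e^{xU_0}$. We put $k=\sqrt{\lambda^2+1}$, with the cut $[-i,i]$ and $k\sim\lambda$ at infinity.

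We use the classical Darboux transformation [12]. Choose $\lambda_j=\xi_j+i\eta_j$ with $\eta_j>0$, and let $P_j(x,t)$ be the orthogonal projector onto a nonzero vector solution of the Lax pair at $\lambda_j$. Then
$$D_j=I-P_j+\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}P_j$$
maps the solutions of the Lax pair of $q$ to those of $q+4\eta_j(P_j)_{12}$, which again solves Eq. (1).

An *$N$-breather* is the result of $N$ such steps starting from $q=1$. The $\lambda_j$ may coincide. This class contains the super-regular breathers, the higher-order rogue waves, and all mixtures of Akhmediev, Kuznetsov–Ma and moving breathers. Put
$$D=D_N\cdots D_1,\qquad S=\sum_j2\eta_jP_j,\qquad A={\rm tr}\,S=\sum_j2\eta_j .$$
The matrix $D$ is unitary for real $\lambda$. It is analytic with $\|D\|\le1$ for ${\rm Im}\lambda>0$, and $D=I-iS/\lambda+O(\lambda^{-2})$. The first two orders of $D_x=UD-DU_0$ give
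$$q=1+2S_{12},\qquad \partial_xS_{11}=-\partial_xS_{22}=\tfrac12(|q|^2-1). \tag{2}$$
Since $S\ge0$, it follows that
$$\int_{x_1}^{x_2}(|q|^2-1)\,dx=2A-2S_{11}(x_1)-2S_{22}(x_2)\le2A. \tag{3}$$

Equation (2) also gives the known bound $|q|\le1+A$ [5]. Equality holds exactly where every $P_j$ projects onto $(1,1)^\top$. We call such a point a *focus*. Any list $\lambda_1,\dots,\lambda_N$ has a breather with a focus at the origin: choose at each step the solution equal to $(1,1)^\top$ there.

## III. SINGLE-BREATHER INDUCED LOOPS AND EXACT CHARACTERIZATION

A loop draws bending energy from the helix next to it, and in $\Delta K$ the gain and the loss may cancel. We therefore define the *local relative quadratic curvature* at a point $s$ by
$$\Delta K_{\rm loc}=\max_{s-\ell\le s_1\le s\le s_2\le s+\ell}\ \int_{s_1}^{s_2}(\kappa^2-\kappa_0^2)\,ds',\qquad \ell=\frac{2\kappa(s)}{\kappa_0^2}. \tag{4}$$
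The length $2\ell$ is that of a piece of helix with bending energy $4\kappa(s)$. We write $r=1/\kappa(s)$.

Placing the point at $x=0$, we have
$$\Delta K_{\rm loc}=2\kappa_0E,\qquad E=\max_{-|q(0)|\le x_1\le0\le x_2\le|q(0)|}\int_{x_1}^{x_2}(|q|^2-1)\,dx\ \ge0 .$$
The law $\Delta K_{\rm loc}\cdot r=4$ would read $E=2|q(0)|$.

**Theorem 1.** *At a point and time of maximal curvature, every Akhmediev, Peregrine and Kuznetsov–Ma breather satisfies*
$$\Delta K_{\rm loc}\cdot r=4(1-\kappa_0r). \tag{5}$$
*For a moving breather with $\eta_1$ bounded, Eq. (5) holds up to a factor $1-O(\xi_1^2)$.*

*Proof.* Here $P_1$ projects onto $e^{(x+2\lambda_1t)U_0}\mathbf c$, where $\mathbf c$ is not an eigenvector of $U_0(\lambda_1)$, since otherwise $q$ is constant. The number $x+2\lambda_1t$ runs through $\mathbb C$, so this vector takes every direction other than the eigendirections. The vector $(1,1)^\top$ is not an eigenvector. Hence the maximum of $|q|$ is attained at a focus, which we move to the origin.

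At that time $P_1(x)$ projects onto
$$\Big(\cos kx+(1-i\lambda_1)\frac{\sin kx}k,\ \ \cos kx-(1-i\lambda_1)\frac{\sin kx}k\Big)^{\!\top},\qquad k^2=\lambda_1^2+1. \tag{6}$$
The three named breathers have $\lambda_1=i\cos\varphi$ with $0<\varphi<\pi/2$, $\lambda_1=i$, and $\lambda_1=i\cosh\varphi$. Put respectively
$$x_*=\frac{\varphi}{2\sin\varphi},\qquad x_*=\frac12,\qquad x_*=\frac{\varphi}{2\sinh\varphi}.$$
The second entry of (6) vanishes at $x_*$, the first vanishes at $-x_*$, and $x_*<1$. So equality holds in Eq. (3), and $E=2A=2(|q(0)|-1)$. This is Eq. (5).

The vector (6) is entire in $\lambda_1$ and never zero. For $\xi_1\ne0$ the same two entries are therefore $O(\xi_1)$, and $S_{11}(-x_*)+S_{22}(x_*)=A\cdot O(\xi_1^2)$. ∎

The two quasi-Akhmediev breathers that make up a super-regular pair have $\xi_1=O(\varepsilon)$. Each of them, taken alone, thus obeys Eq. (5) with relative error $O(\varepsilon^2)$.

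## IV. MULTI-BREATHER INDUCED LOOPS AND UNIVERSAL BOUND

For an arbitrary curve no lower bound on $\Delta K_{\rm loc}\cdot r$ is possible, because a narrow spike of curvature has little energy. Breathers cannot form such spikes.

**Theorem 2.** *Every $N$-breather satisfies, at every point and time,*
$$\Delta K_{\rm loc}\ge4\kappa-4\kappa_0\sqrt{4N+2}. \tag{7}$$
*If $|\xi_j|\le\rho$ for all $j$, then also*
$$\Delta K_{\rm loc}\ge4\kappa-6\kappa_0(1+A)^{1/3}-2\kappa_0\rho. \tag{8}$$

Equation (7) is independent of the amplitudes, velocities, positions and phases of the breathers. For mixtures of Akhmediev, Peregrine and Kuznetsov–Ma breathers, Eq. (8) applies with $\rho=0$. By Eq. (5), the coefficient of $\kappa$ cannot be increased.

The proof uses the curves obtained from the filament by adding a constant to its torsion. Identify $\mathbb R^3$ with the traceless Hermitian matrices. For real $\xi$ these curves are given by Sym's formula [13],
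$$\gamma_\xi(x)=iT^{-1}\partial_\lambda T\big|_{\lambda=\xi}=\int_0^xT^{-1}\sigma_3T\,dx'.$$
For $R>0$ we measure their bending on the scale $R$ by
$$\delta(\xi)=\frac1{2R}\,\|\gamma_\xi(R)-2\gamma_\xi(0)+\gamma_\xi(-R)\|\le1 .$$
The following inequality holds for every curve. It is proved in Appendix A.

**Lemma 1.** *For every continuous $q$ and every $R>0$,*
$$2|q(0)|\le\int_{-R}^R\Big(1-\frac{|x|}R\Big)|q|^2dx+\frac2\pi\int_{\mathbb R}\ln(1+\delta(\xi))\,d\xi .$$

The first integral equals $R$ plus the average of $\int_{-z}^z(|q|^2-1)dx$ over $0\le z\le R$. Hence
$$2|q(0)|\le E+R+\frac2\pi\int_{\mathbb R}\ln(1+\delta)\,d\xi\qquad\text{if }R\le|q(0)|. \tag{9}$$

A Darboux step moves every point of $\gamma_\xi$ by a fixed distance, as in the classical Bäcklund transformation [14]. To quantify this, let $q$ arise by $N$ steps from any solution $\tilde q$. Then $T=D(x)\tilde TD(0)^{-1}$. Up to a rigid motion,
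$$\gamma_\xi=\tilde\gamma_\xi+\tilde T^{-1}\big(iD^{-1}\partial_\lambda D+d\,I\big)\tilde T,\qquad d(\xi)=\sum_j\frac{\eta_j}{|\xi-\lambda_j|^2}.$$
The bracket is a sum of unitary conjugates of the matrices $\eta_j|\xi-\lambda_j|^{-2}(I-2P_j)$, so its norm is at most $d$. Therefore
$$\delta\le\tilde\delta+\frac{2d}R,\qquad \int_{\mathbb R}d(\xi)\,d\xi=\pi N. \tag{10}$$

*Proof of Theorem 2.* For $\tilde q=1$ the curve $\tilde\gamma_\xi$ is a helix of radius $1/[2(1+\xi^2)]$. Thus $\tilde\delta\le1/[R(1+\xi^2)]$, and Eq. (10) gives $\int\delta\,d\xi\le\pi(2N+1)/R$.

Take $R=\sqrt{4N+2}$. If $R\le|q(0)|$, Eq. (9) gives $2|q(0)|\le E+2R$. If $R>|q(0)|$, the same inequality holds because $E\ge0$. This proves Eq. (7).

Next take $R=(1+A)^{1/3}$. For $|\xi|>\rho$, Eq. (10) gives $\delta\le\min\{1,R^2/(|\xi|-\rho)^2\}$. Since
$$\int_0^\infty\ln\big(1+\min\{1,z^{-2}\}\big)dz=\frac\pi2,$$
we have $\int\ln(1+\delta)\,d\xi\le\pi R+2\rho\ln2$. The same two cases yield $2|q(0)|\le E+3R+\rho$, which is Eq. (8). ∎

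## V. FOCUSED BREATHERS AND CUBE-ROOT CORRECTION

At a focus, Eq. (3) supplies the opposite bound $\Delta K_{\rm loc}\le4(\kappa-\kappa_0)$. We now determine the true size of the deviation from $4\kappa$.

**Theorem 3.** *(a) Fix $\rho$, and consider all breathers with $|\lambda_j|\le\rho$ that have a focus. At the focus, uniformly as $\kappa_0r\to0$,*
$$\Delta K_{\rm loc}\cdot r=4-6\Big(\frac{\ln4}\pi\Big)^{2/3}(\kappa_0r)^{2/3}+O\big(\kappa_0r\,|\ln\kappa_0r|\big). \tag{11}$$

*(b) There is $c>0$ such that, for every large even $N$, some $N$-breather has $\Delta K_{\rm loc}\le4\kappa-c\kappa_0\sqrt N$ at a focus.*

Thus neither exponent in Theorem 2 can be lowered. The second term of Eq. (11) is independent of the positions of the $\lambda_j$. It is the same for a rogue wave of high order and for a collision of many Akhmediev, Kuznetsov–Ma or super-regular breathers.

Put the focus at the origin. If $q(-x)=\overline{q(x)}$, then $T(-x)=\sigma_1T(x)\sigma_1$. The next projector is onto $T(x,\lambda_j)(1,1)^\top$, so $P_j(-x)=\sigma_1P_j(x)\sigma_1$, and the new $q$ has the same symmetry. By induction $S_{11}(-x)=S_{22}(x)$, and Eq. (3) becomes
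$$E=2A-4\min_{0\le x\le1+A}S_{22}(x). \tag{12}$$
Appendix B proves two estimates for a breather focused at the origin.

**Lemma 2.** *Fix $\rho$ and $K>1$. If all $|\lambda_j|\le\rho$ and $K^{-1}\le x/A^{1/3}\le K$, then, uniformly as $A\to\infty$,*
$$S_{22}(x)=\frac x2+\frac{\ln2}\pi\sqrt{\frac A{2x}}+O(\ln A). \tag{13}$$

**Lemma 3.** *Let $A'$ be the sum of $2\eta_j$ over those $j$ with $|\lambda_j|\le\rho$. Then $S_{22}(x)\ge c_0x-C_0$ for $0\le x\le\frac32A'$, where $c_0,C_0>0$ depend only on $\rho$.*

The first term of Eq. (13) accounts for the helix that the loop has used up. The second accounts for the tail of the loop beyond $x$. For fundamental rogue waves, it is what one obtains by formally integrating the tail found in Ref. [7].

*Proof of Theorem 3(a).* Choose $K$ large, and then $A$ large. For $KA^{1/3}\le x\le1+A$, Lemma 3 gives $S_{22}\ge A^{1/3}$.

By Eq. (2), $S_{22}-x/2$ is nonincreasing. Lemma 2 at $x=A^{1/3}/K$ therefore gives $S_{22}\ge A^{1/3}$ for $0\le x\le A^{1/3}/K$ as well.

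In the remaining range Eq. (13) applies. Its main part is smallest at $x=\frac12(\ln4/\pi)^{2/3}A^{1/3}$, where it equals $\frac34(\ln4/\pi)^{2/3}A^{1/3}<A^{1/3}$. Hence
$$E=2A-3(\ln4/\pi)^{2/3}A^{1/3}+O(\ln A).$$
Since $1+A=1/(\kappa_0r)$, this is Eq. (11). ∎

Part (b) is proved at the end of Appendix B.

The precise length $\ell$ in Eq. (4) is not important. Theorems 1 and 2 hold for every longer window. The proof of Eq. (11) works for every half-width in $x$ between $A^{1/3}$ and $\frac32A$.

## VI. LOOPS ON AN ARBITRARILY PERTURBED HELIX

A general perturbation of the helix also contains dispersive waves. We call a smooth solution $\tilde q$ of Eq. (1) a *localized perturbation* if there are constants $q_\pm$ of modulus one such that $\tilde q-q_\pm$ and its derivatives decay faster than any power as $x\to\pm\infty$, locally uniformly in $t\ge0$. No smallness or spectral condition is imposed. Global existence on a nonzero background is established in Refs. [15].

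**Theorem 4.** *Let $\tilde q$ be a localized perturbation. There is a constant $C$, depending only on $\tilde q(\cdot,0)$, such that every solution obtained from $\tilde q$ by $N\ge0$ Darboux steps satisfies, at every point and every $t\ge0$,*
$$\Delta K_{\rm loc}\ge4\kappa-\kappa_0\big[8\sqrt N+C(1+t)^{1/3}\big]. \tag{14}$$

The case $N=0$ is the perturbation itself. The proof needs one more estimate, given in Appendix C.

**Lemma 4.** *For a localized perturbation, every base point, and all $R\ge1$, $t\ge0$ and $\xi\neq0$,*
$$\tilde\delta(\xi)\le C\Big(1+\frac{1+t}R\Big)\xi^{-2},$$
*where $C$ depends only on $\tilde q(\cdot,0)$.*

*Proof of Theorem 4.* Lemma 4 and $\tilde\delta\le1$ give $\int\tilde\delta\,d\xi\le C+C\sqrt{(1+t)/R}$. For $1\le R\le|q(0)|$, Eqs. (9) and (10) then give
$$2|q(0)|\le E+R+\frac{4N}R+C+C\sqrt{\frac{1+t}R}.$$
With $R=2\sqrt N+(1+t)^{1/3}$ we obtain $2|q(0)|\le E+4\sqrt N+C(1+t)^{1/3}$. If $|q(0)|<R$, this is immediate for $C\ge2$. ∎

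## VII. CONCLUSION

The relation between loop size and relative quadratic curvature becomes independent of the type of breather once the energy is measured around the loop. It is an identity for the three classical breathers. It is an inequality with the sharp constant $4$ for all multi-breathers, also on top of an arbitrary localized perturbation. For focused breathers with bounded spectral parameters, it has the universal correction (11).

We do not claim that the numerical coefficients of the error terms in Eqs. (7) and (8) are optimal. We also leave open whether the power of $t$ in Eq. (14) can be lowered.

## APPENDIX A: THE CURVATURE INEQUALITY

We use the following form of Poisson's inequality, in the spirit of the trace formulas of Ref. [11].

**(P)** Let $F$ be analytic in ${\rm Im}\lambda>0$, with values in a Hilbert space. Let it be bounded and continuous up to $\mathbb R$, apart from logarithmic growth at finitely many real points. Suppose that $\|F(i\eta)\|=1+c/\eta+o(1/\eta)$ as $\eta\to\infty$, and that $\ln\|F\|\le h$ on $\mathbb R$ with $h\in L^1$. Then
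$$c\le\frac1\pi\int_{\mathbb R}h\,d\xi .$$

Indeed, $\ln\|F\|$ is subharmonic, and $\ln\|F(i\eta)\|\le\pi^{-1}\int\eta h(\xi)(\xi^2+\eta^2)^{-1}d\xi$. Multiply by $\eta$ and let $\eta\to\infty$.

*Proof of Lemma 1.* We may assume that $\ln(1+\delta)$ is integrable. Write $q(0)=|q(0)|e^{i\alpha}$, and let $p$ be the row $(1,-e^{i\alpha})$. Define $F(\lambda)\in L^2([-R,R],dx/2R)$ by
$$F(\lambda)(x)=e^{i\lambda|x|}\,p\,T(x,\lambda)^{-1}e_j,$$
with $j=1$ for $x<0$ and $j=2$ for $x>0$. This function is entire, and $\|F\|\le\sqrt2$ in the upper half-plane.

Let $\lambda=i\eta$ and $x<0$. On $x\le z\le0$, the vector $m(z)=e^{i\lambda(z-x)}T(z)T(x)^{-1}e_1$ satisfies $\|m\|\le1$ and
$$m_1(z)=1+\int_x^zq\,m_2\,dz',\qquad m_2(z)=-\int_x^ze^{-2\eta(z-z')}\bar q\,m_1\,dz'.$$
So $2\eta m_2$ is uniformly bounded, $m_1\to1$, and $2\eta m_2(z)\to-\bar q(z)$ for $z>x$. Since $F(i\eta)(x)=p\,m(0)$, we get
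$$\eta\big(|F(i\eta)(x)|^2-1\big)\to|q(0)|-\Big|\int_0^x|q|^2dz\Big|,$$
boundedly in $x$. Exchanging the two components gives the same limit for $x>0$. Averaging over $x$ shows that the constant in (P) is
$$c=\frac12|q(0)|-\frac14\int_{-R}^R\Big(1-\frac{|x|}R\Big)|q|^2dx .$$

For real $\xi$ we have $T^{-1}e_je_j^*T=\frac12(I\pm\gamma_\xi')$, with the upper sign for $j=1$. As $pp^*=2$,
$$\|F(\xi)\|^2=1-\frac1{4R}\,p\,[\gamma_\xi(R)-2\gamma_\xi(0)+\gamma_\xi(-R)]\,p^*\le1+\delta(\xi).$$
Now apply (P) with $h=\frac12\ln(1+\delta)$. ∎

## APPENDIX B: THE ENERGY PROFILE OF A FOCUSED BREATHER

Put
$$\nu=\frac{\lambda+i}k,\qquad u_1=\frac12\binom{1+\nu}{1-\nu},\qquad u_2=\frac12\binom{1-\nu}{1+\nu},\qquad B=\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}.$$
The vectors $u_1,u_2$ are eigenvectors of $U_0$ with eigenvalues $-ik,ik$. On the real axis $|\nu|=|B|=\|u_1\|=\|u_2\|=1$.

Fix $x\ge0$. The vectors
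$$v=T_0\binom11=e^{-ikx}u_1+e^{ikx}u_2,\qquad w=T_0\binom{-1}1=\nu^{-1}\big(e^{ikx}u_2-e^{-ikx}u_1\big)$$
are entire and have length $\sqrt2$ on the real axis. Since $D(x)T_0=TD(0)$ and the origin is a focus,
$$Dv=B\,T\binom11. \tag{B1}$$

We need two elementary estimates for ${\rm Im}\lambda>0$. From $(k+\lambda)(k-\lambda)=1$,
$${\rm Im}(\lambda-k)=\frac{2\,{\rm Im}\lambda}{1+|\lambda+k|^2}\sim\frac{{\rm Im}\lambda}{2|\lambda|^2}\qquad(\lambda\to\infty). \tag{B2}$$
If all $|\lambda_j|\le\rho<|\lambda|$, the identity $|\lambda-\bar\lambda_j|^2-|\lambda-\lambda_j|^2=4\eta_j{\rm Im}\lambda$ gives
$$\frac{A\,{\rm Im}\lambda}{(|\lambda|+\rho)^2}\le-\ln|B|\le\frac{A\,{\rm Im}\lambda}{(|\lambda|-\rho)^2}. \tag{B3}$$

*Proof of Lemma 2.* We apply (P) to two trial functions, one for each inequality. As in the steepest descent method [16], their pieces are joined along contours on which the mismatch decays.

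Let $\Lambda=\sqrt{A/2x}$, which is comparable to $x$. Let $\Gamma_\pm$ be the upper semicircles of radii $\Lambda_\pm=\Lambda\pm(\rho+1)$, oriented counterclockwise. Define
$$f_+=B^{-1}e^{i(\lambda+k)x}u_2,\qquad f_-=-\tfrac12\nu^{-1}Be^{-2i\lambda x},$$
$$G_\pm(\lambda)=\frac1{2\pi i}\int_{\Gamma_\pm}\frac{\mu+i\Lambda}{\lambda+i\Lambda}\,\frac{f_\pm(\mu)}{\lambda-\mu}\,d\mu .$$
The outer boundary value of $G_\pm$ on $\Gamma_\pm$ exceeds the inner one by $f_\pm$. The singularities at the endpoints are logarithmic, and $G_\pm=O(\lambda^{-2})$ at infinity.

Since $A=2x\Lambda^2$, Eqs. (B2) and (B3) give
$$\ln|B^{-1}e^{i(\mu+k)x}|\le-2x\,{\rm Im}\mu\,\Big[1-\frac{\Lambda^2}{(\Lambda+1)^2}-O(\Lambda^{-2})\Big]\quad\text{on }\Gamma_+,$$
$$\ln|Be^{-2i\mu x}|\le-2x\,{\rm Im}\mu\,\Big[\frac{\Lambda^2}{(\Lambda-1)^2}-1\Big]\quad\text{on }\Gamma_-.$$
Both brackets exceed $1/\Lambda$ for large $A$. Thus $\|f_\pm\|\le Ce^{-c\,{\rm Im}\mu}$ on $\Gamma_\pm$, with constants depending only on $\rho$ and $K$. Integrating first in $\xi$, we find
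$$\int_{\mathbb R}\|G_\pm(\xi)\|\,d\xi\le C\int_{\Gamma_\pm}e^{-c\,{\rm Im}\mu}\ln\frac{4\Lambda}{{\rm Im}\mu}\,|d\mu|=O(\ln A). \tag{B4}$$

Now set
$$F_+=DG_++\begin{cases}B^{-1}e^{i\lambda x}Dv,&|\lambda|<\Lambda_+,\\ B^{-1}e^{i(\lambda-k)x}Du_1,&|\lambda|>\Lambda_+,\end{cases}$$
$$F_-=G_-B^{-1}e^{i\lambda x}Dv+\begin{cases}\frac12e^{-i\lambda x}Dw,&|\lambda|<\Lambda_-,\\ \nu^{-1}e^{i(k-\lambda)x}Du_2,&|\lambda|>\Lambda_-.\end{cases}$$
The jumps cancel by the choice of $f_\pm$. By Eq. (B1) there are no poles at the $\lambda_j$. Both functions are therefore analytic in the upper half-plane and satisfy the growth condition of (P).

On the real axis $D$ is unitary, so
$$\ln\|F_\pm(\xi)\|\le\pm\tfrac12\ln2\cdot\mathbf 1_{|\xi|<\Lambda_\pm}+2\|G_\pm(\xi)\|.$$
At $\lambda=i\eta$ we have, up to $O(\eta^{-2})$,
$$D=I-\frac S\eta,\qquad B^{-1}=1+\frac A\eta,\qquad \nu=1+\frac1\eta,\qquad e^{i(k-\lambda)x}=1+\frac x{2\eta}.$$
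Using $A-S_{11}=S_{22}$, the constants in (P) are $c_\pm=\pm[S_{22}-(x-1)/2]$. Hence (P) and Eq. (B4) give
$$\frac{\ln2}\pi\Lambda_--O(\ln A)\le S_{22}-\frac{x-1}2\le\frac{\ln2}\pi\Lambda_++O(\ln A).\qquad∎$$

For the remaining proofs, let $y=(y_1,y_2)$ be the second row of $D(x,\lambda)$. In the upper half-plane $\|y\|\le1$, and $y_2(i\eta)=1-S_{22}/\eta+O(\eta^{-2})$. Suppose that $|y_2|\le e^{-m}$ on a subset of length $l$ of a line ${\rm Im}\lambda=\eta_0>0$. Applying (P) to $y_2(\lambda+i\eta_0)$ gives
$$S_{22}\ge lm/\pi. \tag{B5}$$

*Proof of Lemma 3.* We have $yu_1=e^{ikx}yv-e^{2ikx}yu_2$. By Eq. (B1),
$$|yu_1|\le\sqrt2\,|B|\,e^{x\,{\rm Im}(\lambda-k)}+\|u_2\|\,e^{-2x\,{\rm Im}k}.$$
Keeping only the factors of $B$ with $|\lambda_j|\le\rho$, Eq. (B3) gives
$$-\ln|B|\ge\frac{2x\,{\rm Im}\lambda}{3(|\lambda|+\rho)^2}.$$
Because $\frac23>\frac12$, Eq. (B2) shows that $|yu_1|\le Ce^{-cx}$ on the disc $|\lambda-iL|\le1$, for a sufficiently large $L=L(\rho)$.

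Continue $yu_1$ along a fixed closed path in the upper half-plane that starts at $iL$ and encircles $i$ once. Near this path the function is bounded by a constant independent of the breather and of $x$. On return, $\nu$ has become $-\nu$, so $yu_1$ has become $yu_2$. The three-circles theorem, applied along a fixed chain of discs, gives $|yu_2|\le Ce^{-c'x}$ for $|\lambda-iL|\le\frac12$, with $0<c'\le c$.

Since $\det(u_1,u_2)=\nu\ne0$, it follows that $|y_2|\le Ce^{-c'x}$ on this disc. Apply Eq. (B5) to its horizontal diameter. ∎

*Proof of Theorem 3(b).* Let $N=2n$. Take the breather focused at the origin with
$$\lambda_j=i,\qquad \lambda_{n+j}=10+j+in^{-1/2}\qquad(1\le j\le n).$$
For $\rho=1$ we have $A'=2n$, and $1+A\le\frac32A'$ when $n$ is large. Lemma 3 gives $S_{22}\ge c_0\sqrt n-C_0$ for $\sqrt n\le x\le1+A$.

Let $0\le x\le\sqrt n$. At $\lambda=\lambda_{n+j}$ we have $e^{-2}\le|e^{2ikx}|\le1$ and
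$$\Big|\frac{1-\nu}{1+\nu}\Big|=\frac1{|\lambda+k|}\le\frac1{21}.$$
Hence $|v_2/v_1|\ge1/13$ there. Equation (B1) gives $yv=0$ at this point, so $|y_2|^2\le169/170$.

By the Schwarz–Pick lemma, $|y_2|\le e^{-m}$ on the horizontal segment of length $n^{-1/2}$ centred at $\lambda_{n+j}$, with an absolute constant $m>0$. These $n$ segments are disjoint and lie on one line. Equation (B5) gives $S_{22}\ge m\sqrt n/\pi$.

Thus $S_{22}\ge c\sqrt N$ on the whole range $0\le x\le1+A$, and Eq. (12) completes the proof. ∎

## APPENDIX C: THE ASSOCIATED CURVES OF A LOCALIZED PERTURBATION

We prove Lemma 4 and omit the tildes. Let $\theta=k(x+2\lambda t)$, and let $\phi_1,\phi_2$ be the Jost solutions with
$$e^{i\theta}\phi_1\to{\rm diag}(1,\bar q_-)\,u_1\quad(x\to-\infty),\qquad e^{-i\theta}\phi_2\to{\rm diag}(q_+,1)\,u_2\quad(x\to+\infty).$$
Put $J=(\phi_1,\phi_2)e^{i\theta\sigma_3}$. We use the following standard facts of direct scattering [17,18].

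1. The $\phi_j$ solve both Lax equations. They are analytic for ${\rm Im}\lambda>0$, $|\lambda|>1$, and continuous up to the real axis there.
2. For fixed $t$, $J\to I$ as $\lambda\to\infty$ in the closed upper half-plane, uniformly in $x$.
3. For real $\xi$ the $\phi_j$ are unit vectors. The product $\phi_1^*\phi_2$ is independent of $x,t$ and is $O(\xi^{-4})$.

The statements about large $\lambda$ follow by diagonalizing $U$ pointwise, which leaves a remainder of size $O(1/\lambda)$ in $L^1(dx)$. Each repetition gains a further power of $\lambda$.

Fix $L>1$ so that $\|J(x,0,\lambda)^{\pm1}\|\le2$ for all $x$ and all $|\lambda|\ge L$ in the closed upper half-plane. Since $\det J$ is conserved, $\|J^{-1}\|\le4\|J\|$ there at all times. For real $|\xi|\ge L$, fact 3 gives $\|J^{\pm1}\|\le2$ and $\ln\|J^{\pm1}\|\le C\xi^{-4}$ at all times.

*Step 1: a bound on $J$.* As in Ref. [18], we compare the Jost solutions outside a disc with an entire solution inside it. For fixed $x$, let $\Phi_t=V\Phi$ with $\Phi=I$ at $t=0$. Then $\Phi$ is entire in $\lambda$, unitary on $\mathbb R$, and
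$$J(x,t,\lambda)=\Phi\,J(x,0,\lambda)\,e^{2i\lambda kt\sigma_3}.$$
So $\ln\|J\|$ and $\ln\|\Phi\|$ differ by at most $H=C(1+t)$ for $L\le|\lambda|\le2L$.

Let $M_1,M_2$ be the maxima of $\ln\|J\|$ on the upper semicircles of radii $L,2L$. The maximum principle outside the smaller one gives $M_2\le\max(M_1,\ln2)$. The two-constants theorem for $\ln\|\Phi\|$ inside the larger one gives $M_1\le H+\vartheta(M_2+H)$, with an absolute constant $\vartheta<1$. Hence $M_1\le C(1+t)$.

The functions $\ln\|J^{\pm1}\|-C\,{\rm Re}\,\lambda^{-4}$ are bounded and subharmonic outside the smaller semicircle, and nonpositive on the real axis. For $|\lambda|\ge2L$, the harmonic measure of that semicircle is at most $C\,{\rm Im}\lambda/|\lambda|^2$. Therefore, uniformly in $x$,
$$\ln\|J^{\pm1}\|\le C(1+t)\frac{{\rm Im}\lambda}{|\lambda|^2}+\frac C{|\lambda|^4}\qquad(|\lambda|\ge2L). \tag{C1}$$

*Step 2: a bound on $\delta$.* Since $\delta\le1$, we may assume $|\xi|\ge2L$ and $R\xi^2\ge1+t$. Move the base point to $x=0$. Take $\lambda=\xi+i\eta$ with $\eta=1/(R\xi^2)$, and put
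$$\epsilon=\Big(1+\frac{1+t}R\Big)\xi^{-4}\le1 .$$
Note that $\eta^2R^2\le\epsilon$.

Equation (C1) gives $J^*J=I+O(\epsilon)$. Since $T(x)J(0)=J(x)e^{-ikx\sigma_3}$ and $0\le{\rm Im}k\le\eta$,
$$J(0)^*\,T^*T(x)\,J(0)=e^{2x({\rm Im}k)\sigma_3}+O(\epsilon)\qquad(|x|\le R).$$
The second difference of $T^*T$ at the points $-R,0,R$ is therefore $O(\epsilon)$.

On the other hand, $\partial_x(T^*T)=2\eta T^*\sigma_3T$ and $\|T(x,\lambda)-T(x,\xi)\|\le e^{\eta|x|}-1$. Thus
$$T^*T(x)=I+2\eta\gamma_\xi(x)+O(\eta^2R^2).$$
Comparing second differences gives $4\eta R\,\delta(\xi)\le C\epsilon$, which is Lemma 4. ∎
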